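\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\let\div\relax
\DeclareMathOperator{\div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\title[Stable anisotropic minimal surfaces]{Stable anisotropic minimal surfaces and the affine geometry of the Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A complete two-sided stable minimal surface in $\R^3$ is a plane. The known extensions of this theorem to anisotropic area functionals require either an area bound or a pinching condition on the integrand. We prove the theorem for every elliptic integrand whose Wulff shape has total affine mean curvature at least $3\pi/2$; the value for an ellipsoid is $4\pi$. This condition is invariant under linear maps, and it holds for integrands whose ellipticity ratio is arbitrarily large in every system of linear coordinates. Under the same condition, we show that surfaces of finite index have finite total curvature and we obtain curvature estimates that do not depend on area.
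\end{abstract}
\maketitle

\section{Introduction}

Planes are the only complete two-sided stable minimal surfaces in $\R^3$ \cite{dCP,FCS,Pog}, but much less is known when the area of a surface is weighted by the direction of its normal. An \emph{elliptic integrand} is a smooth, positively $1$--homogeneous function $F\from \R^3\setminus\{0\}\to(0,\infty)$ such that
$$W(\nu)=D^2F(\nu)|_{\nu^\perp}$$
is positive definite for every unit vector $\nu$. We do not assume that $F$ is even. An oriented immersed surface $\Sigma$ with unit normal $N$ is \emph{$F$--minimal} if it is a critical point of $\int_\Sigma F(N)\ud A$ under compactly supported variations, and it is \emph{stable} if the second variation is also nonnegative. The anisotropic stable Bernstein problem asks for which $F$ every complete stable $F$--minimal surface is a plane. A positive answer gives curvature estimates for stable surfaces, which are a basic tool in anisotropic min-max theory \cite{DD,DHW}.

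Jenkins \cite{Jen} treated entire graphs, and White \cite{White} obtained curvature estimates under an area bound. Without an area bound, the known results depend on the \emph{ellipticity ratio} $\Lambda(F)$, the largest eigenvalue of $W$ on $S^2$ divided by the smallest. Lin \cite{Lin} gave a positive answer when $F$ is close to the Euclidean norm, and De Rosa, Halavati, and Wang \cite{DHW} carry out this argument in the range $\Lambda(F)<8$. They point out that this is the limit of the technique and leave open whether the theorem holds beyond it. The property is also known to be open in the $C^2$ topology \cite{Open}. For integrands close to area in higher dimensions, see \cite{CL}.

In this paper, we show that the theorem holds well beyond this range. Our starting point is that the problem is affine. If $T$ is a linear map with $\det T>0$ and $F_T(\nu)=F(T^{\mathsf t}\nu)$, then $T$ sends stable $F$--minimal surfaces to stable $F_T$--minimal surfaces. The ellipticity ratio does not respect this symmetry, so we replace it with an invariant of the \emph{Wulff shape} $\cW=DF(S^2)$, the convex surface with support function $F$. Let $h$ be the Blaschke metric of $\cW$ and let $H$ be its affine mean curvature (see Section~\ref{sec:affine}). We define
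$$\cH(F)=\int_{\cW}H\ud A_h.$$
Then $\cH(F_T)=\cH(F)$ for all $T$, and $\cH(F)\le 4\pi$, with equality exactly when $\cW$ is an ellipsoid. Lemma~\ref{lem:formula} expresses $\cH(F)$ directly in terms of $W$.

\begin{thm}\label{thm:main}
Let $F$ be an elliptic integrand with $\cH(F)\ge \frac{3\pi}{2}$ and let $\Sigma$ be a complete, connected, oriented, immersed $F$--minimal surface in $\R^3$.
\begin{enumerate}
\item If $\Sigma$ is stable, then it is a plane.
\item If $\Sigma$ is stable outside a compact set, for instance if it has finite index, then it has finite topology and finite total curvature.
\end{enumerate}
\end{thm}

For the area functional, the second part is due to Fischer-Colbrie \cite{FC}. The theorem follows from a more flexible criterion, Theorem~\ref{thm:general}.

The hypothesis of Theorem~\ref{thm:main} places no bound on the ellipticity ratio, even after the best linear change of coordinates. It also covers most of a standard family of surface energies.

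\begin{prop}\label{prop:examples}
\begin{enumerate}
\item For every $\epsilon>0$ and $\Lambda_0>0$, there is an even elliptic integrand $F$ such that $\cH(F)>4\pi-\epsilon$ and $\Lambda(F_T)>\Lambda_0$ for every $T$.
\item For $0\le c<1$, let $F^c$ be the elliptic integrand equal to $1+c\nu_3^2$ on $S^2$. Then $\cH(F^c)>\frac{3\pi}{2}$ whenever $c\le 0.99$.
\end{enumerate}
\end{prop}

In the second family, $\Lambda(F^c)=\frac{1+2c}{1-c}$. This is less than $8$ only for $c<0.7$, and it equals $298$ at $c=0.99$.

Since $\cH$ is affine invariant, our hypothesis makes sense for integrands on a manifold and does not depend on the background metric.

\begin{cor}\label{cor:estimate}
Let $M$ be a closed Riemannian $3$--manifold. Let $F$ be a smooth function on the nonzero vectors of $TM$ such that for every $x\in M$, the function $F(x,\cdot)$ is an elliptic integrand with $\cH(F(x,\cdot))\ge\frac{3\pi}{2}$. There is a $c_0=c_0(M,F)$ such that the shape operator $A$ of any compact, two-sided, immersed, stable $F$--minimal surface $\Sigma$, possibly with boundary, satisfies
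$$|A|(p)\cdot\min\{1,\dist_\Sigma(p,\partial\Sigma)\}\le c_0\qquad\text{for all }p\in\Sigma.$$
\end{cor}

As in \cite{Lin,DHW}, we use the fact that a complete surface is parabolic if $-\Delta+aK\ge0$ for some $a>\frac14$. This goes back to Pogorelov \cite{Pog} and Kawai \cite{Kaw}, and we use the general form due to Castillon \cite{Cas}. The difference lies in the choice of metric. Each tangent plane of $\Sigma$ is parallel to a tangent plane of $\cW$, and we give it the Blaschke metric of that plane. The anisotropic Gauss map is then weakly conformal. (For the role of this map in stability questions, see \cite{KP}.) In this metric, the Jacobi operator is the pullback of $\Delta_h+2H$, and the curvature is the pullback of the curvature of $\cW$ plus a divergence term controlled by the Pick invariant. Solving a Poisson equation on $\cW$ then replaces all the pointwise quantities by their averages. This is why an integral condition is enough.

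We do not solve the problem for all elliptic integrands. Theorem~\ref{thm:main} also does not contain the pinching theorem, because $\cH(F)$ depends on third derivatives of $F$. Nor do we claim that the constant is optimal: if the divergence term could be ignored, the same proof would work whenever $\cH(F)>\frac\pi2$.

\begin{question}
Is every complete stable $F$--minimal surface a plane when $\cH(F)>\frac{\pi}{2}$?
\end{question}

\subsection{Outline of paper}
Section~\ref{sec:prelims} collects the facts we need about anisotropic area, affine surfaces, and parabolicity. In Section~\ref{sec:metric}, we define the affine metric on an $F$--minimal surface and compute the second variation and the curvature in this metric. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:estimate} in Section~\ref{sec:stability} and Proposition~\ref{prop:examples} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelims}

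All surfaces and functions are smooth. We write $\mu$ for the area measure on $S^2$, and our Laplacians have the sign convention $\Delta=\div\nabla$.

\subsection{Anisotropic area}
Let $\Sigma$ be an oriented immersed surface. We identify $T_p\Sigma$ with $N(p)^\perp\subset\R^3$, let $A=dN$ and $K=\det A$, and write $W$ for $W(N)$. Then $\Sigma$ is $F$--minimal if and only if $\tr(WA)=0$. In this case, the second variation in the direction $fN$ is
\begin{equation}\label{eq:Q}
Q(f)=\int_\Sigma\langle W\nabla f,\nabla f\rangle-\tr(WA^2)f^2\ud A;
\end{equation}
see \cite{CvdM,KP}. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:CH}
\tr(WA^2)=-K\tr W.
\end{equation}
The left side is positive wherever $A\ne0$, so $K\le0$, and $K$ vanishes only where $A$ does. In particular, a complete $F$--minimal surface is noncompact. Since translations preserve the functional, the components of $N$ are Jacobi fields, that is, they solve the Euler--Lagrange equation of $Q$. We say that $\Sigma$ is \emph{stable outside} a compact set $\Omega$ if $Q(f)\ge 0$ for all $f\in C_c^\infty(\Sigma\setminus\Omega)$.

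\subsection{The affine geometry of the Wulff shape}\label{sec:affine}
The map $DF\from S^2\to\cW$ is the inverse of the Gauss map of $\cW$, and its differential is $W$. Thus $\cW$ has second fundamental form $W^{-1}$ and Gauss curvature $(\det W)^{-1}$. Let
$$\omega=(\det W)^{-1/4}.$$
The \emph{Blaschke metric} of $\cW$ is
\begin{equation}\label{eq:h}
h(u,v)=\omega^{-1}\langle W^{-1}u,v\rangle,\qquad u,v\in T\cW.
\end{equation}
Let $\hat\nabla$ be its Levi-Civita connection and let $K_h$ be its curvature. Let $\zeta$ be the inward affine normal of $\cW$. Projecting the derivative of a tangent vector field to $T\cW$ along $\zeta$ defines the \emph{induced connection} $\nabla^\zeta$. The map $-d\zeta$ is an endomorphism of $T\cW$, and $H$ is half its trace, so that $H=1$ on the unit sphere. We use three classical facts \cite[Ch.~II]{NS}.
\begin{enumerate}
\item Let $C(u,v)=\nabla^\zeta_uv-\hat\nabla_uv$. The cubic form $h(C(u,v),w)$ is totally symmetric and trace-free. The function $J=\frac12|C|_h^2$ is the \emph{Pick invariant}, and it vanishes identically only when $\cW$ is an ellipsoid.
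\item The affine Theorema Egregium states that $K_h=H+J$.
\item If $\nu$ is the outward unit normal, then the affine conormal is $-\nu/\omega$, and
\begin{equation}\label{eq:conormal}
\Delta_h(\nu/\omega)=-2H\,\nu/\omega.
\end{equation}
\end{enumerate}
By the Gauss--Bonnet theorem,
\begin{equation}\label{eq:GB}
\int_\cW J\ud A_h=4\pi-\cH(F).
\end{equation}
The Wulff shape of $F_T$ is $T\cW$, and $H\ud A_h$ is preserved by unimodular maps and by dilations. This gives the properties of $\cH$ stated in the introduction.

We will use the following change of variables twice.

\begin{lemma}\label{lem:gauge}
Let $(M,g)$ be a surface, let $\omega>0$ and $P$ be functions on $M$, and let
$$Q(f)=\int_M\omega^{-2}|df|_g^2-Pf^2\ud A_g.$$
Suppose that the components of $N\from M\to S^2$ solve the Euler--Lagrange equation of $Q$ and that $\Delta_g(N/\omega)=-VN/\omega$ for some function $V$. Then
$$Q(\omega f)=\int_M|df|_g^2-Vf^2\ud A_g\qquad\text{for all }f\in C_c^\infty(M).$$
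\end{lemma}
\begin{proof}
Expanding $|d(\omega f)|^2_g$ and integrating by parts, we find a function $V_0$ such that $Q(\omega f)=\int|df|_g^2-V_0f^2\ud A_g$ for all $f$. The components of $N/\omega$ solve the Euler--Lagrange equation of this form, so $\Delta_g(N/\omega)=-V_0N/\omega$. Since $N$ never vanishes, $V_0=V$.
\end{proof}

\begin{lemma}\label{lem:formula}
Let $\cof W=(\det W)W^{-1}$. Then
$$\cH(F)=\frac12\int_{S^2}\omega^2\tr W-\langle(\cof W)\nabla\omega,\nabla\omega\rangle\ud\mu.$$
\end{lemma}
\begin{proof}
Let
$$Q_0(f)=\int_{S^2}\langle(\cof W)\nabla f,\nabla f\rangle-(\tr W)f^2\ud\mu.$$
On $S^2$, the tensor $W=\nabla^2F+FI$ satisfies the Codazzi equation, so $\cof W$ is divergence-free. A linear function $\ell$ satisfies $\nabla^2\ell=-\ell I$, so it solves the Euler--Lagrange equation $\div((\cof W)\nabla\ell)+(\tr W)\ell=0$.

We identify $S^2$ with $\cW$ by $DF$. Then $h=\omega^{-1}\langle W\cdot,\cdot\rangle$ and
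$$\langle(\cof W)\nabla f,\nabla f\rangle\ud\mu=\omega^{-2}|df|_h^2\ud A_h.$$
By \eqref{eq:conormal} and Lemma~\ref{lem:gauge}, applied with $f=1$, we have $Q_0(\omega)=-2\cH(F)$.
\end{proof}

\subsection{Parabolicity}
The following theorem is proved in \cite{Cas}; see also \cite{BC}.

\begin{thm}[\cite{Cas}]\label{thm:Castillon}
Let $(M,g)$ be a complete, connected, noncompact, oriented surface with curvature $K_g$. Suppose that there are a constant $a>\frac14$ and a function $q\in C_c^\infty(M)$ such that
$$\int_M|df|_g^2+(aK_g+q)f^2\ud A_g\ge0\qquad\text{for all }f\in C_c^\infty(M).$$
Then $M$ is conformal to a closed Riemann surface with finitely many points removed.
\end{thm}

Logarithmic cutoffs at the punctures then give functions $\eta_k\in C_c^\infty(M)$ such that $0\le\eta_k\le1$, $\eta_k\to1$ pointwise, and $\int_M|d\eta_k|_g^2\ud A_g\to0$.

\section{The affine metric on an \texorpdfstring{$F$}{F}--minimal surface}\label{sec:metric}

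In this section, $F$ is any elliptic integrand and $\Sigma$ is an oriented $F$--minimal surface. Let
$$\xi=DF(N)\from\Sigma\to\cW$$
be the anisotropic Gauss map. For every $p$, the oriented planes $T_p\Sigma$ and $T_{\xi(p)}\cW$ are the same subspace of $\R^3$. We can thus identify $T\Sigma$ with $\xi^*T\cW$ and define the \emph{affine metric} $g$ on $\Sigma$ by
$$g_p(u,v)=h_{\xi(p)}(u,v).$$
This is the pullback of $h$ as a metric on a vector bundle, which is different from the degenerate tensor $\xi^*h$. Since $\cW$ is compact, $g$ is bilipschitz equivalent to the induced metric. We regard functions on $\cW$, such as $H$, $J$, $K_h$, and $\Delta_h\phi$, as functions on $\Sigma$ by composing them with $\xi$.

Let $S=d\xi=WA$, viewed as an endomorphism of $T\Sigma$. By \eqref{eq:h}, $g(Su,v)=\omega^{-1}\langle Au,v\rangle$, so $S$ is self-adjoint with respect to $g$. It is also trace-free, so its eigenvalues are $\pm\sigma$ for some $\sigma\ge0$. Hence $\xi$ is an antiholomorphic map from $(\Sigma,g)$ to $(\cW,h)$, and
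\begin{equation}\label{eq:pullback}
\xi^*(\mathrm{d}A_h)=-\sigma^2\ud A_g,\qquad \Delta_g\phi=\sigma^2\Delta_h\phi\quad\text{for all }\phi\in C^\infty(\cW).
\end{equation}

\begin{lemma}\label{lem:jacobi}
For every $f\in C_c^\infty(\Sigma)$,
$$Q(\omega f)=\int_\Sigma|df|_g^2-2H\sigma^2f^2\ud A_g.$$
\end{lemma}
\begin{proof}
By \eqref{eq:h}, we have $|df|_g^2=\omega\langle W\nabla f,\nabla f\rangle$ and $\mathrm{d}A_g=\omega\ud A$. The gradient term in \eqref{eq:Q} is therefore $\int\omega^{-2}|df|_g^2\ud A_g$. The components of $N$ are Jacobi fields, and \eqref{eq:conormal} and \eqref{eq:pullback} give $\Delta_g(N/\omega)=-2H\sigma^2N/\omega$. The lemma follows from Lemma~\ref{lem:gauge}.
\end{proof}

For the area functional, the curvature form of $\Sigma$ is the pullback of the area form of the sphere. In general, there is an extra term, because the pullback of $\hat\nabla$ has torsion.

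\begin{lemma}\label{lem:curvature}
There is a smooth vector field $B$ on $\Sigma$ such that
$$K_g=-\sigma^2K_h+\div_gB\qquad\text{and}\qquad|B|_g^2=2J\sigma^2.$$
\end{lemma}
\begin{proof}
Let $D^\zeta=\xi^*\nabla^\zeta$ and $\hat D=\xi^*\hat\nabla$ be the pullback connections on $T\Sigma$, so that
$$D^\zeta_uv=\hat D_uv+C(Su,v).$$
If $u$ and $v$ are vector fields on $\Sigma$, viewed as maps to $\R^3$, then $D^\zeta_uv$ is the projection of $dv(u)$ to $T\Sigma$ along $\zeta\circ\xi$. The vector $dv(u)-du(v)=[u,v]$ is tangent to $\Sigma$, so $D^\zeta$ is torsion-free. It follows that $\hat D$ has torsion
$$\mathcal{T}(u,v)=C(Sv,u)-C(Su,v).$$

The connection $\hat D$ preserves $g$. If $j$ is the rotation of $(T\Sigma,g)$ by $\frac\pi2$, then the Levi-Civita connection of $g$ can be written as $\hat D_uv+\beta(u)jv$ for a smooth $1$--form $\beta$. Let $e_1,e_2$ be a positive $g$--orthonormal basis at a point, chosen so that $Se_1=\sigma e_1$ and $Se_2=-\sigma e_2$. The Levi-Civita connection is torsion-free, so
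$$\beta(e_1)e_1+\beta(e_2)e_2=\mathcal{T}(e_1,e_2)=-2\sigma C(e_1,e_2).$$
Let $C_{ikl}=h(C(e_i,e_k),e_l)$. This tensor is symmetric and trace-free, so $C_{122}=-C_{111}$ and $C_{222}=-C_{112}$. Consequently,
$$|C(e_1,e_2)|_h^2=C_{111}^2+C_{112}^2=\tfrac14|C|_h^2=\tfrac12J,$$
and $|\beta|_g^2=2J\sigma^2$.

Now let $E_1,E_2$ be a local positive $h$--orthonormal frame on $\cW$ and let $\theta=h(\hat\nabla E_1,E_2)$, so that $d\theta=-K_h\ud A_h$. The frame $E_1\circ\xi,E_2\circ\xi$ is $g$--orthonormal, and its Levi-Civita connection form is $\xi^*\theta+\beta$. By \eqref{eq:pullback},
$$-K_g\ud A_g=\xi^*d\theta+d\beta=\sigma^2K_h\ud A_g+d\beta.$$
We take $B$ to be the vector field whose contraction with $\mathrm{d}A_g$ is $-\beta$. Then $|B|_g=|\beta|_g$ and $(\div_gB)\ud A_g=-d\beta$, which proves the lemma.
\end{proof}

\section{Stability and the Bernstein theorem}\label{sec:stability}

We can now state the general criterion.

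\begin{thm}\label{thm:general}
Let $F$ be an elliptic integrand. Suppose that there is a smooth function $\psi\from\cW\to[0,1)$ such that
\begin{equation}\label{eq:criterion}
\int_\cW2H\psi^2-|d\psi|_h^2-\frac{J}{8(1-\psi^2)}\ud A_h>\pi.
\end{equation}
Then both conclusions of Theorem~\ref{thm:main} hold for $F$.
\end{thm}

The main step is to find a complete metric to which Theorem~\ref{thm:Castillon} applies.

\begin{prop}\label{prop:spectral}
Suppose that \eqref{eq:criterion} holds. There are $a>\frac14$ and $\phi\in C^\infty(\cW)$ with the following property. If $\Sigma$ is $F$--minimal and stable outside a compact set $\Omega$, then the metric $\tilde g=e^{2\phi}g$ satisfies
\begin{equation}\label{eq:spectral}
\int_\Sigma|df|_{\tilde g}^2+aK_{\tilde g}f^2\ud A_{\tilde g}\ge0\qquad\text{for all }f\in C_c^\infty(\Sigma\setminus\Omega).
\end{equation}
\end{prop}
\begin{proof}
For $a>0$, we define a function on $\cW$ by
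$$G_a=\psi\Delta_h\psi+2H\psi^2-aK_h-\frac{2a^2J}{1-\psi^2}.$$
Since $\int_\cW K_h\ud A_h=4\pi$, condition \eqref{eq:criterion} says that $G_{1/4}$ has positive integral. We fix $a>\frac14$ such that the mean value $m$ of $G_a$ is still positive. Then $G_a-m$ has mean zero, so there is a $\phi\in C^\infty(\cW)$ with
\begin{equation}\label{eq:poisson}
a\Delta_h\phi=G_a-m.
\end{equation}

Let $f\in C_c^\infty(\Sigma\setminus\Omega)$. In the rest of the proof, unmarked integrals, norms, and divergences are taken with respect to $g$. We have $Q(\omega\psi f)\ge0$ and
$$\int|d(\psi f)|^2=\int\psi^2|df|^2-(\psi\Delta_g\psi)f^2.$$
By Lemma~\ref{lem:jacobi} and \eqref{eq:pullback}, this implies
\begin{equation}\label{eq:first}
\int\psi^2|df|^2\ge\int(\psi\Delta_h\psi+2H\psi^2)\sigma^2f^2.
\end{equation}

We use the remaining part of the Dirichlet energy to absorb the vector field $B$ of Lemma~\ref{lem:curvature}. Integrating by parts and completing the square, we get
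\begin{equation}\label{eq:second}
\begin{aligned}
\int(1-\psi^2)|df|^2+a(\div B)f^2
&=\int(1-\psi^2)|df|^2-2af\,df(B)\\
&\ge-\int\frac{a^2|B|^2}{1-\psi^2}f^2
=-\int\frac{2a^2J}{1-\psi^2}\sigma^2f^2.
\end{aligned}
\end{equation}

Finally, by Lemma~\ref{lem:curvature} and \eqref{eq:pullback},
$$K_{\tilde g}\ud A_{\tilde g}=(K_g-\Delta_g\phi)\ud A_g=\bigl(\div B-\sigma^2K_h-\sigma^2\Delta_h\phi\bigr)\ud A_g.$$
The Dirichlet energy is conformally invariant, so adding \eqref{eq:first} and \eqref{eq:second} and applying \eqref{eq:poisson} gives
$$\int_\Sigma|df|_{\tilde g}^2+aK_{\tilde g}f^2\ud A_{\tilde g}\ge\int(G_a-a\Delta_h\phi)\sigma^2f^2=m\int\sigma^2f^2\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Sigma$ be complete, connected, and stable outside a compact set $\Omega$. Let $a$ and $\tilde g$ be as in Proposition~\ref{prop:spectral}. Since $\phi$ is bounded, $\tilde g$ is bilipschitz equivalent to the induced metric. In particular, it is complete.

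Choose smooth functions $\chi_1,\chi_2$ such that $\chi_1^2+\chi_2^2=1$, $\chi_1$ has compact support, and $\chi_2$ vanishes near $\Omega$. For any $f\in C_c^\infty(\Sigma)$,
$$|df|_{\tilde g}^2=|d(\chi_1f)|_{\tilde g}^2+|d(\chi_2f)|_{\tilde g}^2-\bigl(|d\chi_1|_{\tilde g}^2+|d\chi_2|_{\tilde g}^2\bigr)f^2.$$
Applying \eqref{eq:spectral} to $\chi_2f$, we see that $(\Sigma,\tilde g)$ satisfies the hypothesis of Theorem~\ref{thm:Castillon} for any $q\in C_c^\infty(\Sigma)$ such that
$$q\ge a|K_{\tilde g}|\chi_1^2+|d\chi_1|_{\tilde g}^2+|d\chi_2|_{\tilde g}^2.$$
Thus $\Sigma$ has finite topology, and there are cutoffs $\eta_k\to1$ whose $\tilde g$--energy tends to zero. By the bilipschitz equivalence,
$$\int_\Sigma\langle W\nabla\eta_k,\nabla\eta_k\rangle\ud A\to0.$$
We have $Q(\chi_2\eta_k)\ge0$ for every $k$, so \eqref{eq:Q}, \eqref{eq:CH}, and Fatou's lemma imply
\begin{equation}\label{eq:total}
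\int_\Sigma|K|(\tr W)\chi_2^2\ud A\le2\int_\Sigma\langle W\nabla\chi_2,\nabla\chi_2\rangle\ud A<\infty.
\end{equation}
Since $\tr W$ is bounded below by a positive constant, $\Sigma$ has finite total curvature.

If $\Sigma$ is stable, we may take $\Omega=\emptyset$ and $\chi_2=1$. Then \eqref{eq:total} gives $K=0$ and hence $A=0$, so $\Sigma$ is a plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $\psi$ to be the constant $\sqrt{2/3}$. By \eqref{eq:GB}, the left side of \eqref{eq:criterion} is
$$\frac43\cH(F)-\frac38\bigl(4\pi-\cH(F)\bigr)=\frac{41}{24}\cH(F)-\frac{3\pi}{2}.$$
This is greater than $\pi$ when $\cH(F)>\frac{60\pi}{41}$, and $\frac{60}{41}<\frac32$.
\end{proof}

The curvature estimate follows by the usual blow-up argument.

\begin{proof}[Proof of Corollary~\ref{cor:estimate}]
Suppose that the estimate fails along a sequence $\Sigma_k$. Let $\delta_k=\min\{1,\dist_{\Sigma_k}(\cdot,\partial\Sigma_k)\}$, let $p_k$ be a maximum point of $|A|\delta_k$, and set $\lambda_k=|A|(p_k)$ and $r_k=\delta_k(p_k)$. Then $\lambda_kr_k\to\infty$ and $\lambda_k\to\infty$. On the intrinsic ball of radius $r_k/2$ about $p_k$, we have $\delta_k\ge r_k/2$ and thus $|A|\le2\lambda_k$. After passing to a subsequence, we may assume that the images of the $p_k$ converge to a point $x\in M$.

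We rescale $M$ by $\lambda_k$ about the image of $p_k$. The rescaled metrics converge locally smoothly to the Euclidean metric on $T_xM$, and the rescaled integrands converge to $F(x,\cdot)$. The rescaled surfaces satisfy $|A|\le2$ on intrinsic balls whose radii tend to infinity, so they are locally graphs over discs of a fixed size. These graphs solve uniformly elliptic equations, and Schauder estimates bound all of their derivatives.

A subsequence therefore converges smoothly, as pointed immersions, to a complete connected oriented $F(x,\cdot)$--minimal surface with $|A|=1$ at the basepoint. Any compactly supported function on the limit can be transplanted to $\Sigma_k$ for large $k$, and the second variations converge, so the limit is stable. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:examples}

Our examples are rotationally symmetric. For such an integrand, let $\vartheta\in[0,\pi]$ be the polar angle on $S^2$, and let $W_1$ and $W_2$ be the eigenvalues of $W$ along meridians and parallels, respectively. The eigenvalue of $\cof W$ along meridians is $W_2$, and $\omega^2\tr W\ge2$. Lemma~\ref{lem:formula} thus implies
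\begin{equation}\label{eq:rotational}
\cH(F)\ge4\pi-\frac1{32}\int_{S^2}\sqrt{\frac{W_2}{W_1}}\,\bigl(\partial_\vartheta\log(W_1W_2)\bigr)^2\ud\mu.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
For the first part, we let the radii of curvature shrink slowly over many scales. Let $\chi\from\R\to[0,1]$ be a smooth nondecreasing function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $b>0$ and $L\ge1$, let
$$p(s)=-b\chi(-s/L),\qquad s\le0.$$
When $L$ is large compared to $b$, we have $0\le p'\le1$. Put $s=\log\sin\vartheta$ and
$$W_2=e^{p(s)},\qquad W_1=e^{p(s)}\bigl(1+p'(s)\bigr).$$
Let $\cW$ be the surface of revolution with profile
$$r(\vartheta)=W_2\sin\vartheta,\qquad z(\vartheta)=\int_\vartheta^{\pi/2}W_1(t)\sin t\ud t.$$
Then $(r',z')=W_1(\cos\vartheta,-\sin\vartheta)$, so the normal of $\cW$ has polar angle $\vartheta$ and the principal radii are $W_1$ and $W_2$. The surface is spherical near the poles and near the equator, so it is smooth. It is also strictly convex and symmetric about the origin, and its support function $F$ is an even elliptic integrand.

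On each hemisphere, $\partial_\vartheta=\cot\vartheta\,\partial_s$ and $\cot^2\vartheta\sin\vartheta\,|\mathrm{d}\vartheta|=|\cos\vartheta|\,|\mathrm{d}s|$. Since $W_2\le W_1$, \eqref{eq:rotational} gives
$$4\pi-\cH(F)\le\frac\pi8\int_{-\infty}^0\Bigl(2p'+\frac{p''}{1+p'}\Bigr)^2\ud s\le\frac{c_\chi b^2}{L},$$
where $c_\chi$ depends only on $\chi$. For fixed $b$, this is less than $\epsilon$ when $L$ is large.

Next, let $T$ be a linear map with extreme singular values $t_{\min}\le t_{\max}$, and let $\Lambda=\Lambda(F_T)$. The body bounded by $\cW$ contains the zone $\{\sin\vartheta\ge e^{-1}\}$ of the unit sphere, so it contains the ball of radius $0.9$ about the origin. It is contained in the ball of radius $3$, because $r\le1$ and $|z|\le2$. The principal radii of $T\cW$ lie in an interval $[\rho,\Lambda\rho]$, so by Blaschke's rolling theorem, $T\cW$ encloses a ball of radius $\rho$ and lies in a ball of radius $\Lambda\rho$. Hence $\rho\le3t_{\min}$ and $0.9\,t_{\max}\le\Lambda\rho$, which gives $t_{\max}/t_{\min}\le4\Lambda$.

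Applying $T$ multiplies the Gauss curvature at a point with normal $\nu$ by the factor $(\det T)^{-2}|T^{-\mathsf t}\nu|^{-4}$. The curvatures of $\cW$ at a pole and on the equator have ratio $e^{2b}$, while any two curvatures of $T\cW$ have ratio at most $\Lambda^2$. Therefore,
$$e^{2b}\le\Lambda^2(t_{\max}/t_{\min})^4\le256\,\Lambda^6.$$
We obtain the first part by choosing $b$ with $e^{2b}>256\,\Lambda_0^6$ and then choosing $L$.

For the second part, let $y=\nu_3=\cos\vartheta$. The integrand $F^c$ has
$$W_2=1-cy^2,\qquad W_1=1+2c-3cy^2.$$
The ratio $x=W_1/W_2$ lies in $[1,3]$ and satisfies $x-1=2c(1-y^2)/W_2$. We have
$$\partial_y\log(W_1W_2)=-\frac{2cy}{W_2}\Bigl(1+\frac3x\Bigr),$$
so
$$\sqrt{\frac{W_2}{W_1}}\,\bigl(\partial_\vartheta\log(W_1W_2)\bigr)^2=2\,\frac{(x-1)(x+3)^2}{x^{5/2}}\cdot\frac{cy^2}{1-cy^2}.$$
The logarithmic derivative of $(x-1)(x+3)^2x^{-5/2}$ is
$$\frac{(x-3)(x-5)}{2x(x-1)(x+3)},$$
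which is positive on $(1,3)$. This factor is thus at most its value $8/\sqrt3$ at $x=3$. By \eqref{eq:rotational},
$$\cH(F^c)\ge4\pi-\frac{2\pi}{\sqrt3}\int_0^1\frac{cy^2}{1-cy^2}\ud y.$$
The integral increases with $c$, and at $c=0.99$ it equals
$$\frac{\artanh\sqrt{0.99}}{\sqrt{0.99}}-1<\frac{\log20}{\sqrt{0.99}}-1<2.02.$$
It follows that $\cH(F^c)>1.66\,\pi$ for all $0\le c\le0.99$.
\end{proof}

\begin{thebibliography}{DRHW26}

\bibitem[BC14]{BC} P.~B\'erard and P.~Castillon, \emph{Inverse spectral positivity for surfaces}, Rev. Mat. Iberoam. \textbf{30} (2014), 1237--1264.

\bibitem[Cas06]{Cas} P.~Castillon, \emph{An inverse spectral problem on surfaces}, Comment. Math. Helv. \textbf{81} (2006), 271--286.

\bibitem[CL23]{CL} O.~Chodosh and C.~Li, \emph{Stable anisotropic minimal hypersurfaces in $\R^4$}, Forum Math. Pi \textbf{11} (2023), e3.

\bibitem[CvdM04]{CvdM} U.~Clarenz and H.~von der Mosel, \emph{On surfaces of prescribed $F$-mean curvature}, Pacific J. Math. \textbf{213} (2004), 15--36.

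\bibitem[dCP79]{dCP} M.~do Carmo and C.~K. Peng, \emph{Stable complete minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 903--906.

\bibitem[DPDR24]{DD} G.~De Philippis and A.~De Rosa, \emph{The anisotropic min-max theory: existence of anisotropic minimal and CMC surfaces}, Comm. Pure Appl. Math. \textbf{77} (2024).

\bibitem[DRHW26]{DHW} A.~De Rosa, A.~Halavati, and L.~Wang, \emph{Min-max construction of anisotropic minimal surfaces with genus bound}, arXiv:2606.30098.

\bibitem[FC85]{FC} D.~Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem[FCS80]{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem[Jen61]{Jen} H.~B. Jenkins, \emph{On two-dimensional variational problems in parametric form}, Arch. Rational Mech. Anal. \textbf{8} (1961), 181--206.

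\bibitem[Kaw88]{Kaw} S.~Kawai, \emph{Operator $\Delta-aK$ on surfaces}, Hokkaido Math. J. \textbf{17} (1988), 147--150.

\bibitem[KP05]{KP} M.~Koiso and B.~Palmer, \emph{Geometry and stability of surfaces with constant anisotropic mean curvature}, Indiana Univ. Math. J. \textbf{54} (2005), 1817--1852.

\bibitem[Lin90]{Lin} F.-H. Lin, \emph{Estimates for surfaces which are stationary for an elliptic parametric integral}, J. Partial Differential Equations \textbf{3} (1990), 78--92.

\bibitem[NS94]{NS} K.~Nomizu and T.~Sasaki, \emph{Affine differential geometry}, Cambridge Tracts in Mathematics 111, Cambridge University Press, 1994.

\bibitem[Ope26]{Open} \emph{Openness of the stable Bernstein property for anisotropic integrands}, preprint, arXiv:2612.47809.

\bibitem[Pog81]{Pog} A.~V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. \textbf{24} (1981), 274--276.

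\bibitem[Whi91]{White} B.~White, \emph{Existence of smooth embedded surfaces of prescribed genus that minimize parametric even elliptic functionals on $3$-manifolds}, J. Differential Geom. \textbf{33} (1991), 413--443.

\end{thebibliography}
\end{document}
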